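\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\def\D{\mathcal D}
\def\W{\mathbf W}
\def\Lp{\mathbf L}
\def\bn{\overline{\nabla}}

\title[Riesz transforms and Sobolev spaces by integration by parts]
{Fourier-Bessel Riesz transforms and Sobolev spaces \\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Langowski and Nowak on dimension-free
$L^p$ bounds for Riesz transforms in the essential measure Fourier-Bessel setting. The proof uses
the chain rule and one integration by parts, and it lowers the constant from $48(p^*-1)$ to $2p^*-1$.
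Their isomorphism between Sobolev and potential spaces follows directly, and in every dimension.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Conjugacy for Fourier-Bessel series goes back to Muckenhoupt and Stein \cite{MuSt}, and was later studied
by Ciaurri and Stempak \cite{CiSt}, among others. Langowski and Nowak \cite{LN} divided the Fourier-Bessel
system by its first element and so obtained the \emph{essential measure} setting, in which the associated
derivative is $d/dx$. Their main theorem \cite[Theorems 6.1 and 6.5]{LN} bounds the $L^p$ norm of the
vectorial Riesz transform in this setting by $48(p^*-1)$, for all dimensions $d$, all
$\nu\in[-1/2,\infty)^d$ and all $1<p<\infty$; here $p^*=\max(p,p/(p-1))$. For $d=1$ they also identified the
first order Sobolev space with the potential space \cite[Theorem 8.8]{LN}.

The proof in \cite{LN} first establishes completeness of the differentiated system, by constructing a Green
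function, and uniform bounds for that system. It then applies a general theorem of Wr\'obel \cite{Wr}, which
rests on a bilinear embedding obtained from the Nazarov-Treil Bellman function, following
Dragi\v{c}evi\'c and Volberg \cite{DV} and Carbonaro and Dragi\v{c}evi\'c \cite{CD}.
The result on Sobolev spaces requires, in addition, heat kernel estimates and maximal theorems.

Other methods are known for the analogous problem on complete manifolds. Under non-negative curvature,
Bakry \cite{Ba} used Littlewood-Paley theory, and Ba\~nuelos and Os\c{e}kowski \cite{BO} obtained the constant
$2(p^*-1)$ from a stochastic representation and a sharp martingale inequality. The recent obstacle method of
Ouyang, Spector and Stockdale \cite{OSS}, extended by Chen, Jiang, Li and Li \cite{CJLL}, needs no curvature
assumption and gives weak type $(1,1)$, hence the range $1<p\le 2$. For $p>2$, Chen, Duong, Li and Yan
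\cite{CDLY} assume a gradient estimate for the heat semigroup and combine a Rellich identity with maximal and
square function theorems.

Our aim is to prove the results of \cite{LN} quoted above without any of these tools.
We start from the following observation. Let $u$ be the Poisson integral of $f$, let $v$ be its conjugate field,
and let $\Delta$ be the associated Laplacian in space and time.
\vspace{5pt}\\
\noindent\emph{The function $\Delta(|v|^2-|u|^2)$, which vanishes for classical conjugate functions in the plane,
is in general a spatial divergence, and it also has a pointwise lower bound. Together these facts bound its
weighted averages from above, with no reference to the dimension.}
\vspace{5pt}

\noindent This leads to the following.
\begin{itemize}
\item[(A1)] We prove the Riesz transform theorem with the constant $2p^*-1\le 3(p^*-1)$, by showing that one
explicit function of time is concave. The proof works with finite Fourier-Bessel sums. It has no dual function,
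so it needs neither the differentiated system nor its semigroup. The value $\nu_i=-1/2$ requires no
limiting argument.
\item[(A2)] We deduce the isomorphism between Sobolev and potential spaces for all $d\ge1$, without heat kernel
estimates or a density theorem in the Sobolev space.
\end{itemize}
Beyond standard real analysis, we use only the classical facts listed in Section \ref{ssec:Bes}.

Several ingredients are borrowed. Comparing Laplacians of powers of conjugate functions is P.~Stein's proof
\cite{PS} of M.~Riesz's theorem, and the pair $(u,v)$ is a conjugate system in the spirit of E.~M.~Stein and
Weiss \cite{SW}. The lower bound mentioned above is Bochner's inequality, as in \cite{Ba}. The divergence form is
a differentiated Rellich identity, cf.\ \cite[Section 2.3]{CDLY}. Weights that depend on the length of the
gradient are familiar from the regularity theory of the $p$-Laplacian, see e.g.\ \cite{CM}. The function $U$ used
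for $p<2$ is Burkholder's \cite{Bu}. What we have not found in the literature is the use of
Lemma \ref{lem:key} in place of differential subordination, and the resulting Proposition \ref{prop:conc}.

The remaining sections have the following content.
\begin{itemize}
\item[(S2)] Notation and classical facts on Bessel functions.
\item[(S3)] The essential measure setting and three elementary properties of it.
\item[(S4)] The Riesz transform theorem (Theorem \ref{thm:Riesz}).
\item[(S5)] The isomorphism theorem (Theorem \ref{thm:Sob}).
\end{itemize}

\section{Preliminaries} \label{sec:pre}

\subsection{Notation}

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. Functions may be complex-valued.
For $y,z\in\mathbb C^m$ we put $y\cdot z=\re\sum y_i\overline{z_i}$ and $|y|^2=y\cdot y$.
The norms $\|\cdot\|_p$ and the pairing $\langle\cdot,\cdot\rangle$ refer to the measure $\eta_\nu$ defined in
Section \ref{sec:set}, and so do integrals in which no measure is shown. For a vector-valued $F$ we write
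$\|F\|_p$ for the norm of $|F|$. Constants implicit in $\lesssim$ may depend on $\nu$; none of them enters the
estimates in our theorems.

\subsection{Classical facts on Bessel functions} \label{ssec:Bes}

Let $\nu\ge-1/2$, and let $\lambda_n=\lambda_{n,\nu}$, $n\ge1$, be the successive positive zeros of $J_\nu$.
They are simple, and $\sum\lambda_n^{-2}<\infty$. The function $j(z)=2^\nu\Gamma(\nu+1)z^{-\nu}J_\nu(z)$ is even and
entire, and
\begin{equation} \label{bes}
j''+\frac{2\nu+1}{z}j'+j=0,\qquad j(z)=\prod_{k\ge1}\Big(1-\frac{z^2}{\lambda_k^2}\Big);
\end{equation}
see \cite[Chapters III and XV]{Wa}. By Poisson's integral \cite[Section 3$\cdot$3]{Wa}, $j(z)$ is an average of
$\cos(\tau z)$ over $|\tau|\le1$ (for $\nu=-1/2$ it equals $\cos z$), so $|j'|\le1$ on $\mathbb R$.
Finally, $\{j(\lambda_nx):n\ge1\}$ is an orthogonal basis in $L^2((0,1),x^{2\nu+1}dx)$; see
\cite[Chapter XVIII]{Wa} and \cite{H}.

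\section{Essential measure Fourier-Bessel setting} \label{sec:set}

\subsection{One-dimensional setting}

Let $\nu\ge-1/2$. Define $c_n>0$ by $c_n^{-2}=\int_0^1j(\lambda_nx)^2x^{2\nu+1}dx$, and put
$$
\varphi_n^\nu(x)=\frac{c_n\,j(\lambda_nx)}{c_1\,j(\lambda_1x)},\qquad
w_\nu(x)=c_1^2\,x^{2\nu+1}j(\lambda_1x)^2,\qquad d\eta_\nu=w_\nu\,dx.
$$
Then $\eta_\nu$ is a probability measure on $(0,1)$, $\varphi_1^\nu=\boldsymbol 1$, and $\{\varphi_n^\nu:n\ge1\}$ is an
orthonormal basis in $L^2(d\eta_\nu)$. With $Lg=-w_\nu^{-1}(w_\nu g')'$, the equation in \eqref{bes} gives
\begin{equation} \label{eig}
L\varphi_n^\nu=(\lambda_n^2-\lambda_1^2)\varphi_n^\nu.
\end{equation}
Note that $j(\lambda_1x)/(1-x)$ is smooth and positive on $[0,1]$. In particular,
$|w_\nu'/w_\nu|\lesssim 1/(x(1-x))$.

\begin{lemma} \label{lem:basic}
Let $\nu\ge-1/2$.
\begin{itemize}
\item[(a)] $(\log w_\nu)''\le0$ on $(0,1)$.
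\item[(b)] Each $\varphi_n^\nu$ is smooth on $[0,1]$, and its derivative vanishes at $0$ and at $1$.
\item[(c)] $\|\varphi_n^\nu\|_\infty\lesssim\lambda_n^{\nu+2}$, and the expansion of any $f\in C_c^\infty(0,1)$ converges
to $f$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{bes}, $w_\nu$ is a product of log-concave functions on $(0,1)$.

(b) The simple zero of the denominator at $1$ is cancelled by the numerator, so $\varphi_n^\nu$ is smooth.
It is even, so its derivative vanishes at $0$. By \eqref{eig}, the product $(w_\nu'/w_\nu)(\varphi_n^\nu)'$ is bounded.
Its first factor has a pole at $1$, so the second vanishes there.

(c) We have $|j(\lambda_nx)|\le\lambda_n(1-x)$, $j(\lambda_1x)\gtrsim1-x$, and
$c_n^{-2}\ge\lambda_n^{-2\nu-2}\int_0^{\lambda_1}j(z)^2z^{2\nu+1}dz$. This gives the bound. Further,
$|\langle f,\varphi_n^\nu\rangle|\le\lambda_n^{-2m}\|(L+\lambda_1^2)^mf\|_2$ for every $m\ge 1$. Hence the expansion
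converges uniformly, and its sum is $f$ because the system is a basis.
\end{proof}

\subsection{Multi-dimensional setting}

From now on $d\ge1$, $\nu\in[-1/2,\infty)^d$ and $X=[0,1]^d$. The symbols $w_\nu$, $\eta_\nu$ and $\varphi_n^\nu$,
$n\in\{1,2,\ldots\}^d$, denote tensor products of the one-dimensional objects. By Lemma \ref{lem:basic}(c), the space
$S_\nu=\lin\{\varphi_n^\nu\}$ is dense in $L^p(d\eta_\nu)$. Let
$$
\dive Y=\frac1{w_\nu}\sum_{i=1}^d\partial_i(w_\nu Y_i),\qquad L=-\dive\nabla.
$$
The $\varphi_n^\nu$ are eigenfunctions of $L$, with eigenvalues $\sum_i(\lambda_{n_i,\nu_i}^2-\lambda_{1,\nu_i}^2)$.
Differentiation and Lemma \ref{lem:basic}(a) give, in the open cube,
\begin{equation} \label{comm}
\partial_iL=L\partial_i+\kappa_i\partial_i,\qquad \kappa_i=-(\log w_{\nu_i})''(x_i)\ge0.
\end{equation}

Call a vector field $Y$ of class $C^1$ on $X$ \emph{tangential} if, for each $i$, the component $Y_i$ vanishes on the
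faces $x_i=0$ and $x_i=1$. For such a field $\dive Y$ is bounded and, since $w_\nu$ is continuous on $X$,
\begin{equation} \label{ibp}
\int\dive Y=0.
\end{equation}
By Lemma \ref{lem:basic}(b), $\nabla g$ is tangential for every $g\in S_\nu$.

\section{Riesz transforms} \label{sec:riesz}

Fix $a\ge0$. Let $A=(L+a)^{1/2}$ and $A^{-1}$ act diagonally on $S_\nu$, with the convention
$A^{-1}\boldsymbol 1=0$ if $a=0$. The vectorial Riesz transforms of \cite{LN} are
$$
\mathfrak R_\nu=\nabla A^{-1}\quad\textrm{with } a=\sum_{i=1}^d\lambda_{1,\nu_i}^2,\qquad\qquad
\mathfrak R_\nu^M=\nabla A^{-1}\quad\textrm{with } a=0.
$$
We treat both at once by adding a zeroth component to the gradient,
$$
\D g=\big(\sqrt a\,g,\partial_1g,\ldots,\partial_dg\big).
$$

\begin{theorem} \label{thm:Riesz}
Let $d\ge1$, $\nu\in[-1/2,\infty)^d$, $a\ge0$ and $1<p<\infty$. Then
\begin{equation} \label{main}
\|\D A^{-1}f\|_p\le(2p^*-1)\|f\|_p,\qquad f\in S_\nu.
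\end{equation}
In particular, $\mathfrak R_\nu$ and $\mathfrak R_\nu^M$ have unique bounded extensions from $L^p(d\eta_\nu)$ to
$L^p(d\eta_\nu;\mathbb C^d)$, with norms at most $2p^*-1$.
\end{theorem}

Only \eqref{main} needs a proof. The extensions then exist by the density of $S_\nu$, and for the same reason
they agree for different $p$.

\subsection{The conjugate system}

Fix $f\in S_\nu$ and $\varepsilon>0$. On $X\times[0,\infty)$ define
$$
u=e^{-tA}f,\qquad h=A^{-1}u,\qquad v=\D h,\qquad
\rho=\sqrt{|u|^2+\varepsilon^2},\qquad r=\sqrt{|v|^2+\varepsilon^2}.
$$
All sums involved are finite, so these functions are smooth up to the boundary. Termwise,
\begin{equation} \label{CR}
u_{tt}=(L+a)u,\qquad h_{tt}=(L+a)h=-u_t,\qquad v_t=-\D u.
\end{equation}
We keep $\nabla$ and $\dive$ for the $x$ variables, and write
$$
\bn=(\partial_t,\nabla),\qquad \Delta=\partial_t^2-L,\qquad G=|u_t|^2+|v_t|^2=|\bn u|^2+a|u|^2.
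$$
The operator $\Delta$ obeys the same chain rule as the Euclidean Laplacian. In particular, for $g>0$,
\begin{equation} \label{chain}
\tfrac12\Delta g^2=g\Delta g+|\bn g|^2,\qquad
\tfrac1p\Delta g^p=g^{p-2}\Big[\tfrac12\Delta g^2+(p-2)|\bn g|^2\Big].
\end{equation}
By \eqref{CR} and \eqref{comm}, $\Delta u=au$ and $\Delta v_i=(a+\kappa_i)v_i$ for $0\le i\le d$, where $\kappa_0=0$. Therefore
\begin{equation} \label{sq}
\tfrac12\Delta\rho^2=G\ge|\bn\rho|^2,\qquad
\tfrac12\Delta r^2\ge|v_t|^2+|\nabla v|^2\ge|v_t|^2+|\nabla r|^2.
\end{equation}

The fields $\nabla\rho$ and $\nabla r$ are tangential. Indeed,
$$
\rho\,\partial_i\rho=u\cdot\partial_iu,\qquad
r\,\partial_ir=a\,h\cdot\partial_ih+\sum_{k=1}^d\partial_kh\cdot\partial_k\partial_ih,
$$
and on the faces $x_i\in\{0,1\}$ we have $\partial_iu=\partial_ih=0$, hence also $\partial_k\partial_ih=0$ for $k\ne i$.
So by \eqref{ibp}, for every smooth $B$ on $(0,\infty)^2$,
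\begin{equation} \label{avg}
\frac{d^2}{dt^2}\int B(r,\rho)=\int\Delta\big[B(r,\rho)\big].
\end{equation}

The next lemma is the observation from Section \ref{sec:intro}. Put
$$
Q=\tfrac12\Delta(r^2-\rho^2),\qquad b=r^{-1}\re\big(\overline{u_t}\,\nabla h\big),
$$
and note that $b$ is tangential and $|b|\le|u_t|$.

\begin{lemma} \label{lem:key}
For each $t\ge0$ and each smooth $\omega\ge0$ on $X$,
$$
\int\omega Q\le\int\Big[\omega\big(|u_t|^2-|\nabla r|^2\big)-2r\nabla\omega\cdot(\nabla r-b)\Big].
$$
\end{lemma}

\begin{proof}
By \eqref{CR},
$$
\dive(rb)=\nabla u_t\cdot\nabla h-u_t\cdot Lh=\D u_t\cdot\D h+|u_t|^2=|u_t|^2-v\cdot v_{tt}.
$$
Since $\frac12\Delta r^2=|v_t|^2+v\cdot v_{tt}+\dive(r\nabla r)$ and $\frac12\Delta\rho^2=G$, it follows that
$Q=\dive\big(r(\nabla r-b)\big)$. Apply \eqref{ibp} to the tangential field $\omega r(\nabla r-b)$ to get
$$
\int\omega Q=-\int r\nabla\omega\cdot(\nabla r-b).
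$$
On the other hand, \eqref{sq} gives
$$
\int\omega Q\ge\int\omega\big(|\nabla r|^2-|u_t|^2\big).
$$
Subtract this inequality from twice the preceding identity.
\end{proof}

\subsection{Concavity and the proof of Theorem \ref{thm:Riesz}}

Define a continuous function on $[0,\infty)^2$ by
$$
B(r,\rho)=\begin{cases}
2r^p-(r^2+2p\rho^2)^{p/2}, & p\ge2,\\[2pt]
(r+\rho)^p-p'\rho\,(r+\rho)^{p-1}-(p'-1)\rho^p, & 1<p<2.
\end{cases}
$$

\begin{proposition} \label{prop:conc}
The function $\Phi(t)=\int B(r,\rho)$ is concave on $[0,\infty)$.
\end{proposition}

\begin{proof}
In view of \eqref{avg}, we must show that $\int\Delta[B(r,\rho)]\le0$. In both cases we use
$2y\cdot z-|y|^2\le|z|^2$.

\smallskip
\noindent\emph{Case $p\ge2$.} Take $\omega=r^{p-2}$, so that $r\nabla\omega=(p-2)\omega\nabla r$.
By \eqref{chain} and Lemma \ref{lem:key},
\begin{align*}
\frac1p\int\Delta r^p&=\int\omega\Big[G+Q+(p-2)\big(r_t^2+|\nabla r|^2\big)\Big]\\
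&\le\int\omega\Big[G+|u_t|^2+(p-2)\big(r_t^2+2\nabla r\cdot b-|\nabla r|^2\big)\Big]
\le p\int\omega G,
\end{align*}
because $|u_t|^2\le G$ and $r_t^2+|b|^2\le|v_t|^2+|u_t|^2=G$.
Next, let $g=(r^2+2p\rho^2)^{1/2}$. Then $g\ge r$, and $\frac12\Delta g^2\ge2pG$ by \eqref{sq}. So \eqref{chain} gives
$\frac1p\Delta g^p\ge2p\,\omega G$. Hence $\int\Delta(2r^p-g^p)\le0$.

\smallskip
\noindent\emph{Case $1<p<2$.} Put
$$
s=r+\rho,\qquad\omega=s^{p-2},\qquad\theta=(2-p)\frac rs\in(0,1),\qquad
U=\frac{s^p}p-\frac{\rho s^{p-1}}{p-1},
$$
so that $B=pU-\rho^p/(p-1)$. The chain rule in the variables $(s,\rho)$ gives
$$
\Delta U=\omega\Big[r\Delta s-\frac{s}{p-1}\Delta\rho+(1-\theta)|\bn s|^2-2\bn s\cdot\bn\rho\Big].
$$
By \eqref{chain} and \eqref{sq} we have $\Delta\rho\ge0$, so replacing $1/(p-1)$ by $1$ can only increase the right-hand
side. Moreover, $r\Delta s-s\Delta\rho=r\Delta r-\rho\Delta\rho$ and
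$|\bn s|^2-2\bn s\cdot\bn\rho=|\bn r|^2-|\bn\rho|^2$, and these two expressions add up to $Q$. Thus
$$
\Delta U\le\omega\big(Q-\theta|\nabla s|^2\big).
$$
Since $r\nabla\omega=-\theta\omega\nabla s$, Lemma \ref{lem:key} yields
\begin{align*}
\int\Delta U&\le\int\omega\Big[|u_t|^2-|\nabla r|^2+\theta\big(2\nabla s\cdot(\nabla r-b)-|\nabla s|^2\big)\Big]\\
&\le\int\omega\Big[|u_t|^2-|\nabla r|^2+\theta|\nabla r-b|^2\Big]
\le\int\frac{\omega}{1-\theta}\,|u_t|^2.
\end{align*}
The last step uses $|\nabla r-b|^2\le|\nabla r|^2/\theta+|b|^2/(1-\theta)$. By the weighted arithmetic-geometric mean
inequality,
$$
1-\theta=(p-1)+(2-p)\frac\rho s\ge\Big(\frac\rho s\Big)^{2-p},
$$
that is, $\omega/(1-\theta)\le\rho^{p-2}$. Hence $\int\Delta U\le\int\rho^{p-2}G$. Finally, \eqref{chain} and \eqref{sq} give
$\Delta\rho^p\ge p(p-1)\rho^{p-2}G$, and so $\int\Delta\big(pU-\rho^p/(p-1)\big)\le0$.
\end{proof}

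\begin{proof}[Proof of Theorem \ref{thm:Riesz}]
As $t\to\infty$, $v$ tends to $0$ and $u$ tends to a constant $c$, uniformly on $X$.
A concave function on $[0,\infty)$ with a finite limit is non-decreasing, so
$\Phi(0)\le B\big(\varepsilon,\sqrt{|c|^2+\varepsilon^2}\big)$. Let $\varepsilon\to0^+$ and write $F=|\D A^{-1}f|$. We obtain
\begin{equation} \label{Bneg}
\int B(F,|f|)\le B(0,|c|)\le0.
\end{equation}

If $p\ge2$, then \eqref{Bneg} and the triangle inequality in $L^{p/2}$ give
\begin{equation} \label{big}
2^{2/p}\|F\|_p^2\le\|F\|_p^2+2p\|f\|_p^2.
\end{equation}
As $2^{2/p}-1\ge(2\log2)/p$, this implies $\|F\|_p\le p(\log2)^{-1/2}\|f\|_p$, and
$p(\log2)^{-1/2}\le3p/2\le2p-1$.

If $1<p<2$, put $H=F+|f|$. Then \eqref{Bneg} and H\"older's inequality give
$$
\|H\|_p^p\le p'\int|f|H^{p-1}+(p'-1)\int|f|^p\le(2p'-1)\|f\|_p\|H\|_p^{p-1}.
$$
Thus $\|F\|_p\le\|H\|_p\le(2p'-1)\|f\|_p$.
\end{proof}

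\subsection{Comments}

The two remarks below are not used elsewhere in the paper.

\begin{remark}
Inequality \eqref{Bneg} also yields the constant $2(p^*-1)$, which martingale methods give for $\mathbb R^d$
\cite{BW} and for complete manifolds of non-negative Bakry-\'Emery curvature \cite{BO}.
For $p\ge2$, convexity gives $2^{1-2/p}\le2-2/p$, that is, $2^{2/p}-1\ge1/(p-1)$. So \eqref{big} bounds the norm by
$\sqrt{2p(p-1)}\le2(p-1)$. For $p<2$ put $k=p'-1>1$, and recall Burkholder's inequality \cite{Bu}
$$
r^p-k^p\rho^p\le p^{2-p}(r-k\rho)(r+\rho)^{p-1},\qquad r,\rho\ge0.
$$
Together with \eqref{Bneg}, it bounds the $p$th power of the norm by $k^p+p^{2-p}k\le(1+p)k^p\le(2k)^p$.
\end{remark}

\begin{remark}
As in \cite{LN}, the restriction $\nu_i\ge-1/2$ is essential to the method. For smaller $\nu_i$ the function
$\kappa_i$ in \eqref{comm} is negative near $0$.
\end{remark}

\section{Sobolev spaces} \label{sec:Sob}

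In this section $a=\sum_i\lambda_{1,\nu_i}^2>0$. The Sobolev space $\W_\nu^p$ consists of those $f\in L^p(d\eta_\nu)$ whose
weak first derivatives in the open cube belong to $L^p(d\eta_\nu)$. Its norm $\|f\|_p+\|\nabla f\|_p$ is equivalent
to $\|\D f\|_p$.

The zeroth component in \eqref{main} shows that $A^{-1}$ extends to a bounded operator $\mathfrak I$ on
$L^p(d\eta_\nu)$, the potential operator. By continuity,
\begin{equation} \label{pot}
\langle\mathfrak Ig,\psi\rangle=\langle g,A^{-1}\psi\rangle,\qquad g\in L^p(d\eta_\nu),\quad\psi\in S_\nu.
\end{equation}
Since $A^{-1}S_\nu=S_\nu$ is dense in $L^{p'}(d\eta_\nu)$, the operator $\mathfrak I$ is injective. The potential space
$\Lp_\nu^{p,1}$ is its range, with the norm $\|\mathfrak Ig\|_{\Lp_\nu^{p,1}}=\|g\|_p$.
Remark \ref{rem:ker} checks that this is the space considered in \cite{LN}.

\begin{theorem} \label{thm:Sob}
Let $d\ge1$, $\nu\in[-1/2,\infty)^d$ and $1<p<\infty$. Then $\W_\nu^p=\Lp_\nu^{p,1}$, and for $f$ in this space
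$$
(2p^*-1)^{-1}\|f\|_{\Lp_\nu^{p,1}}\le\|\D f\|_p\le(2p^*-1)\|f\|_{\Lp_\nu^{p,1}}.
$$
\end{theorem}

\begin{proof}
Let $f=\mathfrak Ig$, and choose $g_m\in S_\nu$ tending to $g$ in $L^p(d\eta_\nu)$. By \eqref{main}, $\D A^{-1}g_m$ converges
in $L^p(d\eta_\nu)$, hence in the sense of distributions, and the limit must be $\D f$. This gives $f\in\W_\nu^p$ and
the right-hand inequality.

For the converse we apply the usual duality argument directly to $f\in\W_\nu^p$. As in the proof of
\cite[Lemma 8.3]{LN}, take cut-off functions $\gamma_m\in C_c^\infty((0,1)^d)$ with $0\le\gamma_m\le1$, $\gamma_m=1$ on
$[1/m,1-1/m]^d$, and $|\partial_i\gamma_m|\lesssim1/(x_i(1-x_i))$ uniformly in $m$. For $\psi\in S_\nu$, the definition of
weak derivatives gives
$$
\langle\nabla f,\gamma_m\nabla\psi\rangle=\Big\langle f,\gamma_mL\psi-\sum_{i=1}^d\partial_i\gamma_m\,\partial_i\psi\Big\rangle.
$$
By Lemma \ref{lem:basic}(b), $\partial_i\psi/(x_i(1-x_i))$ is bounded. So the last sum is bounded uniformly in $m$, and
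it tends to $0$ pointwise. By dominated convergence, $\langle\nabla f,\nabla\psi\rangle=\langle f,L\psi\rangle$, that is,
$\langle\D f,\D\psi\rangle=\langle f,A^2\psi\rangle$. Now \eqref{main} with the exponent $p'$ implies
$$
|\langle f,A\psi\rangle|=|\langle\D f,\D A^{-1}\psi\rangle|\le(2p^*-1)\|\D f\|_p\|\psi\|_{p'},\qquad\psi\in S_\nu.
$$
Hence there is $g\in L^p(d\eta_\nu)$ with $\|g\|_p\le(2p^*-1)\|\D f\|_p$ and $\langle f,A\psi\rangle=\langle g,\psi\rangle$ for all
$\psi\in S_\nu$. Replacing $\psi$ by $A^{-1}\psi$ and comparing with \eqref{pot}, we conclude that $f=\mathfrak Ig$.
\end{proof}

\begin{remark} \label{rem:ker}
In \cite{LN} the potential operator is defined by the kernel
$\mathfrak K=\pi^{-1/2}\int_0^\infty\mathfrak G_t\,t^{-1/2}dt$, where $\mathfrak G_t$ is the kernel of $e^{-t(L+a)}$.
The two definitions agree. Indeed, the eigenfunction series of $\mathfrak G_t$ converges uniformly by
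Lemma \ref{lem:basic}(c). If $0\le\psi\in S_\nu$ and $y=e^{-tL}\psi$, then by \eqref{ibp} the negative part of $y$ satisfies
$\frac{d}{dt}\int y_-^3=-6\int y_-|\nabla y|^2\le0$, so $y\ge0$. Since $\boldsymbol 1\in S_\nu$, Lemma \ref{lem:basic}(c) shows that
such $\psi$ approximate uniformly every tensor product of non-negative test functions. Hence $\mathfrak G_t\ge0$.
So $\mathfrak K$ is non-negative and symmetric, and its integral in either variable is $a^{-1/2}$. It therefore
defines a bounded operator on $L^p(d\eta_\nu)$, which equals $A^{-1}$ on $S_\nu$ by Fubini's theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} D.~Bakry,
\emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee},
S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math.\ 1247, Springer, 1987, 137--172.

\bibitem{BO} R.~Ba\~nuelos, A.~Os\c{e}kowski,
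\emph{Sharp martingale inequalities and applications to Riesz transforms on manifolds, Lie groups and Gauss space},
J.\ Funct.\ Anal.\ 269 (2015), 1652--1713.

\bibitem{BW} R.~Ba\~nuelos, G.~Wang,
\emph{Sharp inequalities for martingales with applications to the Beurling-Ahlfors and Riesz transforms},
Duke Math.\ J.\ 80 (1995), 575--600.

\bibitem{Bu} D.~L.~Burkholder,
\emph{Sharp inequalities for martingales and stochastic integrals},
Ast\'erisque 157--158 (1988), 75--94.

\bibitem{CD} A.~Carbonaro, O.~Dragi\v{c}evi\'c,
\emph{Bellman function and linear dimension-free estimates in a theorem of Bakry},
J.\ Funct.\ Anal.\ 265 (2013), 1085--1104.

\bibitem{CDLY} P.~Chen, X.~T.~Duong, J.~Li, L.~Yan,
\emph{Riesz transforms on complete Riemannian manifolds for $p>2$},
preprint (2026), arXiv:2611.35488.

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li, H.-Q.~Li,
\emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds},
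preprint (2026), arXiv:2609.23503.

\bibitem{CM} A.~Cianchi, V.~Maz'ya,
\emph{Second-order two-sided estimates in nonlinear elliptic problems},
Arch.\ Ration.\ Mech.\ Anal.\ 229 (2018), 569--599.

\bibitem{CiSt} \'O.~Ciaurri, K.~Stempak,
\emph{Conjugacy for Fourier-Bessel expansions},
Studia Math.\ 176 (2006), 215--247.

\bibitem{DV} O.~Dragi\v{c}evi\'c, A.~Volberg,
\emph{Bellman functions and dimensionless estimates of Littlewood-Paley type},
J.\ Operator Theory 56 (2006), 167--198.

\bibitem{H} H.~Hochstadt,
\emph{The mean convergence of Fourier-Bessel series},
SIAM Rev.\ 9 (1967), 211--218.

\bibitem{LN} B.~Langowski, A.~Nowak,
\emph{On derivatives, Riesz transforms and Sobolev spaces for Fourier-Bessel expansions},
arXiv:2010.10376.

\bibitem{MuSt} B.~Muckenhoupt, E.~M.~Stein,
\emph{Classical expansions and their conjugate functions},
Trans.\ Amer.\ Math.\ Soc.\ 118 (1965), 17--92.

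\bibitem{OSS} Y.~Ouyang, D.~Spector, C.~B.~Stockdale,
\emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$},
preprint (2026), arXiv:2608.18068.

\bibitem{SW} E.~M.~Stein, G.~Weiss,
\emph{On the theory of harmonic functions of several variables. I},
Acta Math.\ 103 (1960), 25--62.

\bibitem{PS} P.~Stein,
\emph{On a theorem of M.~Riesz},
J.\ London Math.\ Soc.\ 8 (1933), 242--247.

\bibitem{Wa} G.~N.~Watson,
\emph{A treatise on the theory of Bessel functions},
2nd ed., Cambridge University Press, 1944.

\bibitem{Wr} B.~Wr\'obel,
\emph{Dimension-free $L^p$ estimates for vectors of Riesz transforms associated with orthogonal expansions},
Anal.\ PDE 11 (2018), 745--773.

\end{thebibliography}

\end{document}
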